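\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cP}{{\cal P}}

\title{HKLL bulk reconstruction for arbitrary spin and small $\Delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive an explicit HKLL formula for free fields of any spin in global AdS$_{d+1}$, $d\ge2$. It covers bosons and fermions of any Young symmetry, all conformal weights above the unitarity bound, and the curvatures of gauge fields at the bound. We then determine when the smearing can be confined to boundary points light-like separated from the bulk point. This is possible if and only if $d$ is odd and $\Delta-\tau_1$ is an integer not exceeding $d-1$, where $\tau_1$ is the largest eigenvalue of a boost on the bulk field. All massless curvatures in even-dimensional AdS satisfy this condition. When it fails, every compactly supported smearing distribution for the middle point must use all boundary times modulo $\pi$.
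\end{abstract}

\section{Introduction and motivation}

In the AdS/CFT correspondence \cite{Mal,Wit}, a free bulk field $\Phi$ determines a boundary primary $O$ through the BDHM limit \cite{BDHM}. The HKLL (Hamilton, Kabat, Lifschytz, and Lowe) construction \cite{HKLL} inverts this limit:
\begin{equation}
\Phi(Y)=\int_{\Sigma_Y}{\cal D}x\,K(Y,x)\,O(x).
\end{equation}
Here $\Sigma_Y$ is the part of the boundary that is space-like to $Y$. Its edge $\Sigma_Y^{(0)}$ consists of two spheres light-like separated from $Y$, which we call the light-cone cut.

For a scalar the integral converges when $\Delta>d-1$. Smaller weights were reached by analytic continuation in \cite{DG} and by a direct calculation of Aoki and Balog \cite{AB1}, who later treated even $d$ and generic bulk points in detail \cite{AB2}. They found that for odd $d$ and integer $\Delta\le d-1$ the kernel is supported on the cut, extending the case $\Delta=d-1$ of \cite{KLRS}. For even $d$ their formula on the cut contains $\partial O/\partial\Delta$, which is not a local operator of the given theory. Terashima has argued more generally that an arbitrarily small neighbourhood of the cut is what matters for reconstruction \cite{Ter}. Since smearing functions are not unique, these calculations leave open whether some other kernel on or near the cut works for the remaining weights.

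Small weights are of particular interest for the duality between $O(N)$ models and higher spin theories \cite{KP,SS}. The spectrum there contains a conserved current of every even spin, so a scalar formula accounts for only one field of an infinite tower. Fields with spin have been treated family by family: vectors and gravitons \cite{KLRS,Hee}, symmetric gauge fields \cite{SX}, spinors \cite{FKL}, and $p$-forms \cite{pform}. These constructions mostly use Poincar\'e coordinates. For gauge fields they fix a gauge, and they often smear over a complexified boundary.

This paper contains two results. The first is a single formula, \eqref{main}, for every finite-dimensional Lorentz representation, with a kernel on the real boundary and the closed-form normalization \eqref{N}. It holds for all $d\ge2$ and all $\Delta$ above the unitarity bound, and for gauge-invariant curvatures at the bound. The second is a complete answer to the question about the cut. For odd $d$ and integer $\Delta-\tau_1\le d-1$, one sphere of the cut suffices, as shown by \eqref{cut}. In all other cases no kernel, covariant or not, can omit even one boundary time modulo $\pi$ (section \ref{sec:nogo}). For scalars, this shows that the list of light-cone cases in \cite{AB1} is complete.

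Several tools are borrowed. The idea of fixing a bulk operator by the isometries that preserve its position comes from \cite{Ver,NO}. The logarithmic kernel for even $d$ and the use of complex boundary points are due to HKLL \cite{HKLL}. Our normalization integral is a relative of the Harish-Chandra $C$-function of ${\rm Spin}(n,1)$, whose product form is known \cite{EKM}. We evaluate it directly, using a recursion of the type introduced in \cite{BOO}.

\section{Review of free fields with spin in global AdS}

\subsection{Mode functions}

We set the AdS radius to one and use the metric
\begin{equation}
\dd s^2=-\cosh^2\!\rho\,\dd t^2+\dd\rho^2+\sinh^2\!\rho\,\dd n^i\dd n^i,\qquad n\cdot n=1 .
\end{equation}
The middle point $t=\rho=0$ is $Y_o$, and its cut lies at $t=\pm\pi/2$. We also use $\tan\chi=\sinh\rho$. Tensor and spinor components refer to the orthonormal frame
\begin{equation}
e_0=\frac{\partial_t}{\cosh\rho},\qquad e_i=n_i\partial_\rho+\frac{\nabla_i}{\sinh\rho},
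\label{frame}
\end{equation}
where $\nabla_i$ is the gradient on the unit sphere.

The field takes values in a finite-dimensional irreducible representation $S$ of ${\rm Spin}(d,1)$, with highest weight $\tau=(\tau_1,\tau_2,\dots)$. Reducible fields are treated one summand at a time. The boosts $B_i$ and rotations $L_{ij}$ obey
\begin{equation}
[B_i,B_j]=L_{ij},\qquad [L_{ij},B_k]=\delta_{jk}B_i-\delta_{ik}B_j ,
\end{equation}
and we choose an inner product on $S$ in which the $B_i$ are Hermitian. The eigenvalues of $B_n:=n\cdot B$ are $-\tau_1,-\tau_1+1,\dots,\tau_1$, with projectors $\Pi_j(n)$.

Let $r=\lfloor d/2\rfloor$. Under rotations $S=\bigoplus_\lambda S_\lambda$, where each weight $\lambda=(\lambda_1,\dots,\lambda_r)$ with $\tau_1\ge|\lambda_1|\ge|\tau_2|\ge|\lambda_2|\ge\cdots$ occurs once. We write $P_\lambda$ for the projector on $S_\lambda$. All entries of $\tau$ and $\lambda$ lie in $\epsilon+\mathbb Z$, with $\epsilon=0$ for bosons and $\epsilon=1/2$ for fermions. It is convenient to put $\lambda_{r+1}:=\epsilon$, and for even $d$ also $\tau_{r+1}:=\epsilon$.

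The isometries that raise and lower the frequency act as (appendix \ref{appA})
\begin{equation}
p_i^\pm=e^{\mp it}\Big\{\sin\chi\,n_i\partial_t-\cos\chi\,n_iB_n-B_i^\perp
\pm i\Big(\cos\chi\,n_i\partial_\chi+\frac{\nabla_i}{\sin\chi}+\tan\frac\chi2\,[B_n,B_i]\Big)\Big\},
\label{ppm}
\end{equation}
with $B_i^\perp=B_i-n_iB_n$. The combination $b_i=(p_i^++p_i^-)/2$ is the boost that fixes $Y_o$:
\begin{equation}
(b_i\Phi)(Y_o)=-B_i\Phi(Y_o).
\label{boost}
\end{equation}
The solutions of $p_i^\mp\Phi=0$ with frequency $\pm\Delta$ are
\begin{equation}
\Phi_v^\pm=e^{\mp i\Delta t}(\cos\chi)^\Delta e^{\pm i\chi B_n}v,\qquad v\in S .
\label{ground}
\end{equation}

For a particle of weight $\Delta$ and spin $\lambda$, the positive frequency modes are the finite linear combinations of $p^+_{i_1}\cdots p^+_{i_\ell}\Phi_v^+$ with $v\in S_\lambda$. We call $\ell$ the level. The negative frequency modes are built in the same way from $p^-$ and $\Phi^-_v$, with $v\in S_{\bar\lambda}:=e^{i\pi B_n}S_\lambda$. Here $\bar\lambda=\lambda$ for odd $d$, while for even $d$ the sign of $\lambda_r$ is reversed. The free field is the sum of these modes multiplied by annihilation and creation operators, so a linear reconstruction formula is an identity to be satisfied by each mode.

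For $\tau=(\lambda_1,\dots,\lambda_r)$, padded with $\pm\epsilon$ when $d$ is odd, this is the usual massive field of spin $\lambda$. Larger $\tau$ describe its derivatives and curvatures.

The substitution
\begin{equation}
t\to-t,\qquad B_i\to-B_i,\qquad\lambda\to\bar\lambda
\label{flip}
\end{equation}
sends $p^\pm$ to $-p^\mp$ and exchanges the two sets of modes. At most it changes the sign of the last entry of $\tau$ or $\lambda$.

\subsection{BDHM relation}

By \eqref{ppm} and \eqref{ground}, each mode is $(\cos\chi)^\Delta$ times a function that is smooth up to $\chi=\pi/2$. The limit
\begin{equation}
O(t,n)=\lim_{\rho\to\infty}(\sinh\rho)^\Delta\,\Phi(t,\rho,n)
\end{equation}
therefore exists. For a positive frequency mode we write
\begin{equation}
O(t,n)=w^\Delta R_n\,f(y),\qquad w=e^{-it},\quad y=wn,\quad R_n=e^{i\pi B_n/2}.
\label{Of}
\end{equation}
The lowest mode $\Phi_v^+$ has $f=v$. As shown in appendix \ref{appA}, the generators act on $f$ by
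\begin{equation}
p_i^-=-i\partial_i,\qquad p_i^+=i\big\{y^2\partial_i-2y_i(y\cdot\partial+\Delta)+2y_jL_{ji}\big\}.
\label{py}
\end{equation}
Hence $f$ is a polynomial with values in $S_\lambda$, and its degree is the level. For both signs of the frequency, $O$ lies in the subspace $R_nS_\lambda=R_n^{-1}S_{\bar\lambda}$. This subspace carries the spin $\lambda$ representation of the boundary Lorentz group, so $O$ is the primary with labels $(\Delta,\lambda)$.

\subsection{Range of conformal weights}

Let $h$ be the number of indices $i\le r$ with $|\lambda_i|=|\lambda_1|$. The unitarity bound is
\begin{equation}
\Delta_0=\frac{d-2}2\quad(\lambda=0),\qquad
\Delta_0=\frac{d-1}2\quad(|\lambda_1|=\tfrac12),\qquad
\Delta_0=|\lambda_1|+d-h-1\quad(|\lambda_1|\ge1).
\end{equation}
Let $\cP$ be the space of polynomials $f$ that arise from modes. It is the irreducible lowest weight module $(\Delta,\lambda)$, because derivatives take any nonzero polynomial to a nonzero constant. We use two standard facts \cite{EHW,Met,Min}.
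\begin{itemize}
\item[(i)] For $\Delta\ge\Delta_0$, $\cP$ has a positive definite inner product in which the isometries, in particular $b_i$, are anti-Hermitian.
\item[(ii)] For $\Delta>\Delta_0$ there are no null descendants. Counting states at each level, $\cP$ then contains all $S_\lambda$-valued polynomials.
\end{itemize}
Throughout the paper we assume
\begin{equation}
\Delta>\Delta_0,\qquad\text{or}\qquad \Delta=\Delta_0\ \text{ and }\ |\tau_{h+1}|=|\lambda_1|\ge1 .
\label{range}
\end{equation}
The second alternative describes the curvatures of massless fields, such as the Maxwell tensor and the Weyl tensors of any spin. We do not treat singletons or gauge-dependent potentials.

\section{Bulk reconstruction for arbitrary spin}

\subsection{Bulk-boundary mapping}

We first express $\Phi(Y_o)$ as an integral of $f$ over the imaginary ball $y=iu$, $|u|<1$. For $u=\varrho n$ define
\begin{equation}
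\Lambda(u)=\Big(\frac{1-\varrho}{1+\varrho}\Big)^{B_n},\qquad
V(u)=(1-u^2)^{\tau_1}\Lambda(u)=(1-\varrho)^{\tau_1+B_n}(1+\varrho)^{\tau_1-B_n}.
\end{equation}
The matrix $V$ is analytic at $u=0$ and has degree at most $2\tau_1$ on each line through the origin. It is thus a polynomial in $u$. We put
\begin{equation}
\nu:=\Delta-\tau_1-d+1,\qquad
J[f]:=\frac1{\Gamma(\nu)}\int_{|u|<1}\dd^du\,(1-u^2)^{\nu-1}V(u)f(iu).
\label{J}
\end{equation}
The angular integral defines a polynomial $H_f$,
\begin{equation}
H_f(\varrho^2):=\int\dd\Omega\,V(\varrho n)f(i\varrho n),\qquad H_f(\sigma)=\sum_mH_m\sigma^m ,
\end{equation}
in terms of which
\begin{equation}
J[f]=\frac1{2\Gamma(\nu)}\int_0^1\dd\sigma\,\sigma^{d/2-1}(1-\sigma)^{\nu-1}H_f(\sigma)
=\frac12\sum_mH_m\frac{\Gamma(m+d/2)}{\Gamma(m+d/2+\nu)} .
\label{Jm}
\end{equation}
The last expression defines $J[f]$ as an entire function of $\Delta$.

Two properties of $J$ are proved in appendices \ref{appB} and \ref{appC}:
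\begin{equation}
J[b_if]=-B_iJ[f],\qquad J[v]=\cN v\quad(v\in S_\lambda),
\label{Jprop}
\end{equation}
where
\begin{equation}
\cN=\frac{\pi^{d/2}}{\Gamma(\Delta-\frac d2+1-\epsilon)}
\prod_{i=1}^{r+1}\ \prod_{j=|\lambda_i|}^{|\tau_i|-1}(\Delta+j-i+1)\ \
\prod_{i=1}^{r}\ \prod_{j=|\tau_{i+1}|}^{|\lambda_i|-1}(\Delta-d+i-j).
\label{N}
\end{equation}
The index $j$ runs in unit steps, and empty products equal one. Appendix \ref{appC} also shows that $\cN\ne0$ in the range \eqref{range}.

Consider the difference $E(\Phi)=J[f]-\cN\Phi(Y_o)$ on positive frequency modes. It vanishes at level zero. By \eqref{boost} and \eqref{Jprop},
\begin{equation}
E(p_i^+\Phi)=-2B_iE(\Phi)-E(p_i^-\Phi).
\end{equation}
Since $p_i^-$ lowers the level, induction gives $E=0$. Therefore
\begin{equation}
\cN\,\Phi(Y_o)=J[f].
\label{ball}
\end{equation}

\subsection{Results for odd and even $d$}

We now move the integral to the real boundary. Define
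\begin{equation}
W(t,n)=\Big[2\cos\Big(\frac\pi4-\frac t2\Big)\Big]^{\tau_1+B_n}\Big[2\cos\Big(\frac\pi4+\frac t2\Big)\Big]^{\tau_1-B_n},
\qquad
\cC(t)=\int\dd\Omega\,W(t,n)\,O(t,n).
\label{W}
\end{equation}
Both exponents have non-negative integer eigenvalues, so $W$ is entire in $t$. For $|t|<\pi/2$ it is a multiple of a boost,
\begin{equation}
W=(2\cos t)^{\tau_1}e^{\eta B_n},\qquad\sinh\eta=\tan t .
\end{equation}
From $2\cos(\frac\pi4\mp\frac t2)=e^{\mp i\pi/4}w^{-1/2}(1\pm iw)$ we obtain
\begin{equation}
W(t,n)R_n=w^{-\tau_1}V(-iwn),\qquad R_n^{-1}W(-t,n)=w^{-\tau_1}V(iwn).
\label{WV}
\end{equation}
For a positive frequency mode the first identity gives
\begin{equation}
\cC(t)=w^{\Delta-\tau_1}H_f(-w^2)=\sum_m(-1)^mH_m\,e^{-i\omega_mt},\qquad\omega_m=\nu+d-1+2m .
\label{Cm}
\end{equation}
Equations \eqref{Jm} and \eqref{Cm} are those of a scalar of weight $\Delta-\tau_1$, so the remaining step is the same for all spins.

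For ${\rm Re}\,\mu>0$ let
\begin{equation}
D_\mu(t)=\frac{(2\cos t)^{\mu-1}}{\Gamma(\mu)}\,\Theta\Big(\frac\pi2-|t|\Big).
\end{equation}
Near each endpoint $c=2\cos t$ is a coordinate, and $D_\mu$ is the Riesz distribution $c_+^{\mu-1}/\Gamma(\mu)$. It extends to an entire function of $\mu$, and $D_{-k}=\delta^{(k)}(2\cos t)$ at $t=\pm\pi/2$ for $k=0,1,\dots$. Its Fourier transform is the classical integral
\begin{equation}
\int\dd t\,D_\mu(t)e^{-i\omega t}=\frac{\pi}{\Gamma\big(\frac{1+\mu+\omega}2\big)\Gamma\big(\frac{1+\mu-\omega}2\big)} .
\label{FT}
\end{equation}
With the reflection formula this gives
\begin{equation}
(-1)^m\int\dd t\,D_{\nu+\delta}(t)e^{-i\omega_mt}
=\sin\frac{\pi(d-\delta)}2\ \frac{\Gamma\big(m+\frac{d-\delta}2\big)}{\Gamma\big(m+\nu+\frac{d+\delta}2\big)} .
\end{equation}
For odd $d$ we set $\delta=0$. For even $d$ the sine vanishes there, and we take the $\delta$ derivative at $\delta=0$. Comparison with \eqref{Jm} and \eqref{ball} yields the first main result:
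\begin{equation}
\boxed{\ \Phi(Y_o)=\int\dd t\,\dd\Omega\ \kappa(t)\,W(t,n)\,O(t,n),\qquad
\kappa=\begin{cases}\dfrac{(-1)^{(d-1)/2}}{2\cN}\,D_\nu,& d\text{ odd},\\[3mm]
-\dfrac{(-1)^{d/2}}{\pi\cN}\,\partial_\nu D_\nu,& d\text{ even}.\end{cases}}
\label{main}
\end{equation}
We derived it for positive frequencies. The substitution \eqref{flip} leaves $\kappa$, $W$ and $\cN$ unchanged, so it holds for negative frequencies as well.

For a scalar $W=1$ and $\cN=\pi^{d/2}/\Gamma(\Delta-d/2+1)$, and \eqref{main} reduces to the kernels of \cite{HKLL,AB1,AB2}. For a spinor the kernel is integrable when $\Delta>d-1/2$, in agreement with \cite{FKL}. When $d$ is even and $\nu=-k$, the kernel $\partial_\nu D_\nu$ is a finite part of $(-1)^kk!\,(2\cos t)^{-k-1}$. It acts on $O$ itself, and no derivative of $O$ with respect to $\Delta$ is needed.

For even $d$ there is a companion formula, which we need in section \ref{sec:nogo}. The factor $1/\Gamma(\frac{1+\mu-\omega}2)$ in \eqref{FT} vanishes at $(\mu,\omega)=(\nu,\omega_m)$. At this point $\partial_\mu$ and $-\partial_\omega$ therefore have the same effect, and we may replace $\partial_\nu D_\nu$ by $itD_\nu$ on positive frequency modes. Since $itD_\nu$ is odd in $t$,
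\begin{equation}
\widetilde K[O]:=-\frac{(-1)^{d/2}}{\pi\cN}\int\dd t\,it\,D_\nu(t)\,\cC(t)=\pm\Phi(Y_o)
\label{tilde}
\end{equation}
for modes of positive and negative frequency, respectively.

\section{Bulk reconstruction for $\Delta-\tau_1=d-1-k$ with odd $d$}

\subsection{Reconstruction from the light-cone cut}

Let $d$ be odd and $\nu=-k$ with $k=0,1,2,\dots$. The kernel in \eqref{main} is then supported on the cut. Under $t\to t+\pi$, the distribution $\delta^{(k)}(2\cos t)$ acquires the factor $(-1)^k$. By \eqref{Cm} and its negative frequency version, $\cC(t)$ acquires $(-1)^{d-1-k}$. The two spheres of the cut thus contribute equally, and
\begin{equation}
\boxed{\ \Phi(Y_o)=\frac{(-1)^{(d-1)/2}}{2^{k+1}\cN}\Big(\frac1{\sin t}\frac{\partial}{\partial t}\Big)^k\,\frac{\cC(t)}{\sin t}\,\bigg|_{t=\pi/2}.\ }
\label{cut}
\end{equation}
The bulk field is given by $O$ and its first $k$ time derivatives on one sphere. For $\tau=0$ this is the odd $d$ result of \cite{AB1}.

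\subsection{Examples}

At $\Delta=\Delta_0$ we have $\nu=|\lambda_1|-\tau_1-h$, which is a negative integer. Hence \eqref{cut} applies to the curvature of every unitary massless field in even-dimensional AdS, bosonic or fermionic and of any Young symmetry.

In AdS$_4$ the chiral field strength of spin $s\ge1/2$ has $\Delta=s+1$, $\lambda=(s)$ and $\tau=(s,\pm s)$, so that $k=1$. Formula \eqref{N} gives
\[
\cN=\frac{\pi^{3/2}\,\Gamma(2s)}{\Gamma(s)\Gamma(s+\frac12)}=2^{2s-1}\pi .
\]
At $t=\pi/2$ we have $W=4^s\Pi_s$ and $\partial_tW=-2^{2s-1}\Pi_{s-1}$. Therefore
\begin{equation}
\Phi(Y_o)=-\frac1{2\pi}\int\dd\Omega\,\Big[\Pi_s(n)\,\partial_tO-\frac12\,\Pi_{s-1}(n)\,O\Big]_{t=\pi/2}.
\label{AdS4}
\end{equation}
Only the two highest helicity components of the current along $n$ enter, and the coefficients do not depend on $s$. As a check, take the lowest mode. The bracket equals $-(s+1)\Pi_sv+\frac12\Pi_{s-1}v$, and each projector averages to $1/(2s+1)$, so the right-hand side is $v$. Together with the scalar formulas, \eqref{AdS4} reconstructs the whole free higher spin spectrum of \cite{KP,SS} from the cut.

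Some massive fields also qualify. A symmetric traceless field of spin $s\ge1$ has $\tau_1=s$ and $\Delta_0=d+s-2$. It satisfies the condition for exactly one massive weight, $\Delta=d+s-1$. An example is the Proca field with $\Delta=3$ in AdS$_4$.

Finally, let $\phi$ be a scalar with integer $\Delta\ge d$. Its traceless derivative of order $\Delta-d+1$ has $\nu=0$. This derivative is the invariant of the shift symmetry found at these masses in \cite{BHJR}. For $\Delta=d=3$ the boundary value of $\nabla^a\phi$ is $-3(0,n)^aO_\phi$, and $\cN=4\pi$. Thus
\begin{equation}
\nabla^a\phi(Y_o)=\frac3{4\pi}\int\dd\Omega\,(1,n)^a\,O_\phi(\pi/2,n).
\end{equation}
The next section shows that $\phi$ itself has no such representation.

\section{Support of the smearing function in all other cases}
\label{sec:nogo}

The second main result is the converse of \eqref{cut}.

\medskip\noindent
{\it Let $K$ be a compactly supported matrix-valued distribution on the boundary such that $K[O]=\Phi(Y_o)$ for all modes. Suppose that its support avoids the time slices $t\in t_0+\pi\mathbb Z$ for some $t_0$. Then $d$ is odd, and $\Delta-\tau_1$ is an integer not exceeding $d-1$.}
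\medskip

No covariance of $K$ is assumed. The statement excludes kernels on the cut, and also kernels on any neighbourhood $\big||t|-\pi/2\big|<a$ with $a\le\pi/2$. Combined with \eqref{main} and \eqref{cut}, it shows that the shortest time interval from which $\Phi(Y_o)$ can be reconstructed has length either $0$ or $\pi$.

For the proof, let $z=-e^{-2it}$, and let $Z$ be the image of the support of $K$ on the unit circle. By assumption $Z$ is closed and is not the whole circle.

\subsection{The condition on $\Delta$}

We first show that $\nu$ is a non-positive integer. This is automatic at $\Delta=\Delta_0$, so let $\Delta>\Delta_0$. Fix a unit vector $v\in S_\lambda$. By fact (ii), the polynomials $f_m=(-y^2)^mv$, $m\ge0$, belong to modes $\Phi_m$, with boundary values $e^{-i\Delta t}z^mR_nv$. Hence
\begin{equation}
\langle v,\Phi_m(Y_o)\rangle=\langle\beta,z^m\rangle,\qquad
\langle\beta,\varphi\rangle:=\big\langle v,K[e^{-i\Delta t}\varphi(z)R_nv]\big\rangle ,
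\end{equation}
where $\beta$ is a distribution on the circle supported in $Z$.

On the other hand, \eqref{Jm} and \eqref{ball} show that the same numbers are the moments $\langle\gamma,\sigma^m\rangle$ of the distribution
\begin{equation}
\gamma(\sigma)=\frac{\sigma^{d/2-1}(1-\sigma)_+^{\nu-1}}{2\cN\,\Gamma(\nu)}\,\langle v,H_v(\sigma)\rangle
\end{equation}
on $[0,1]$. Summing the geometric series gives
\begin{equation}
\Big\langle\gamma,\frac1{1-\zeta\sigma}\Big\rangle=\Big\langle\beta,\frac1{1-\zeta z}\Big\rangle,\qquad|\zeta|<1 .
\end{equation}
The left side is holomorphic off $[1,\infty)$, and the right side is holomorphic off $Z^{-1}$. The complement of the union of these two sets is connected, since $Z^{-1}$ omits an open arc. The equality therefore holds on this whole complement.

The right side has no jump across $(1,\infty)$. The jump of the left side is a nonzero multiple of $\gamma(1/\zeta)$, so $\gamma$ vanishes on $(0,1)$. The polynomial $\langle v,H_v(\sigma)\rangle$ is not zero, because its value at $\sigma=0$ is the volume of the sphere. We conclude that $1/\Gamma(\nu)=0$, as claimed.

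\subsection{The condition on $d$}

Suppose now that $\nu=-k$ and that $d$ is even. The kernel $\widetilde K$ of \eqref{tilde} is then supported on the cut, where $z=1$. The sum $K'=K+\widetilde K$ annihilates all negative frequency modes and gives $2\Phi(Y_o)$ on positive frequency modes. Its support is mapped into $Z\cup\{1\}$, which still omits an open arc.

Here $\Delta+\tau_1$ is an integer. In this situation appendix \ref{appD} constructs boundary functions
\begin{equation}
O_m(t,n)=e^{-i\Delta t}z^mA(m,n),\qquad m\in\mathbb Z,
\label{family}
\end{equation}
with the following properties. The function $A$ is polynomial in $m$ and smooth in $n$. For $m\le-\Delta$, $O_m$ is the boundary value of a negative frequency mode. The function $O_0$ is the boundary value of $\Phi_v^+$, with $v\ne0$.

Put $c_m=K'[O_m]$. Since $m^jz^m=(z\partial_z)^jz^m$, we have $c_m=\langle\beta',z^m\rangle$ for a single $S$-valued distribution $\beta'$ supported in $Z\cup\{1\}$. The function $\langle\beta',(1-\zeta z)^{-1}\rangle$ is holomorphic on a connected set containing both the inside and the outside of the unit circle. It equals
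\begin{equation}
\sum_{m\ge0}c_m\zeta^m\quad(|\zeta|<1),\qquad\qquad-\sum_{m<0}c_m\zeta^m\quad(|\zeta|>1).
\end{equation}
The second sum is finite, because $c_m=0$ for $m\le-\Delta$. It therefore represents the function inside the circle too, and regularity at $\zeta=0$ forces it to vanish. All $c_m$ are then zero. This contradicts $c_0=2v$, and the proof is complete.

\section{Bulk reconstruction at generic points}

Let $g$ be an isometry connected to the identity and $\Phi$ a mode. Both sides of \eqref{main}, evaluated on the transformed field $g\Phi$, are real analytic in $g$. All their derivatives at $g=1$ agree, because infinitesimal isometries map modes to modes. Hence \eqref{main} holds for $g\Phi$. For either parity of $d$, this reconstructs $\Phi$ at $Y=g^{-1}Y_o$ from the closure of $\Sigma_Y$.

For odd $d$ the result has a simple geometric form. The geodesic from $Y_o$ to the boundary point $(t,n)$, $|t|<\pi/2$, stays in the AdS$_2$ at fixed $n$. Its unit tangent is $(\tan t,\,n/\cos t)=e^{\eta B_n}(0,n)$ at $Y_o$, and tends to $(0,n)$ at the boundary. The boost $e^{\eta B_n}$ in $W$ is therefore the parallel transport along this geodesic from the boundary to $Y_o$.

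Let $U(Y,x)$ denote this transport for general $Y=(t,\rho,n)$ and $x=(\tilde t,\tilde n)\in\Sigma_Y$, and let
\begin{equation}
I(Y,x)=2[\cosh\rho\cos(t-\tilde t)-\sinh\rho\;n\cdot\tilde n].
\end{equation}
This function has conformal weight $-1$ in $x$ and equals $2\cos\tilde t$ at $Y_o$ \cite{HKLL,AB1}. The combination ${\cal D}x\,I^{\Delta-d}\,U\,O$, with ${\cal D}x=\dd\tilde t\,\dd\tilde\Omega$, is thus covariant, and
\begin{equation}
\Phi(Y)=\frac{(-1)^{(d-1)/2}}{2\cN}\int_{\Sigma_Y}{\cal D}x\ \frac{I^{\nu-1}}{\Gamma(\nu)}\ \big[I^{\tau_1}U\big](Y,x)\ O(x).
\end{equation}
The bracket extends smoothly across the cut, as $W$ does. For $\nu\le0$ the factor $I^{\nu-1}/\Gamma(\nu)$ is again a Riesz distribution, and at $\nu=-k$ it is $\delta^{(k)}(I)$ on $\Sigma^{(0)}_Y$.

Conversely, an isometry would turn any kernel on $\Sigma_Y^{(0)}$ into a kernel on $\Sigma_{Y_o}^{(0)}$. The classification of light-cone kernels is therefore the same at every bulk point.

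\section{Conclusions and discussion}

We have obtained the HKLL formula \eqref{main} for free fields of all spins in the range \eqref{range}. It is the scalar formula at the shifted weight $\Delta-\tau_1$, supplemented by parallel transport and by the normalization \eqref{N}. Reconstruction from the light-cone cut is possible precisely for odd $d$ and integer $\Delta-\tau_1\le d-1$. Otherwise a time interval of length $\pi$ is necessary.

The negative part of this result concerns exact identities. It is compatible with the argument of \cite{Ter} that the cut controls the high frequency behaviour, but shows that the rest of the kernel cannot be removed. In particular, the derivative $\partial O/\partial\Delta$ in the even $d$ formulas of \cite{AB1,AB2} cannot be traded for local operators on the cut.

The positive part is reminiscent of the null propagation of massless and partially massless fields \cite{DW}. It would be useful to know whether the simple form of \eqref{AdS4} helps in constructing the $1/N$ corrections in vector models. Interactions are outside the scope of the present derivation.

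\appendix

\section{Isometries and lowest modes}
\label{appA}

We embed AdS as $X=(\cosh\rho\cos t,\cosh\rho\sin t,\sinh\rho\,n)$ in signature $(-,-,+,\dots,+)$. The frame \eqref{frame} becomes
\begin{equation}
e_0=(-\sin t,\cos t,0),\qquad
e_i=n_i(\sinh\rho\cos t,\sinh\rho\sin t,\cosh\rho\,n)+(0,0,\delta_i-n_in),
\end{equation}
where $\delta_i$ is the $i$-th unit vector. Let $\mathsf M_i$ be the boost generator mixing the second coordinate with the $i$-th spatial one. Its Killing vector is
\begin{equation}
\xi_i=\tanh\rho\cos t\;n_i\partial_t+\sin t\,(n_i\partial_\rho+\coth\rho\,\nabla_i).
\end{equation}
On frame components the Lie derivative is $b_i=\xi_i-\omega_i$, where the Lorentz generator $\omega_i$ is defined by $\omega_ie_a=\mathsf M_ie_a-\xi_i(e_a)$. Projecting this relation on the frame gives
\begin{equation}
\omega_i=\cos t\Big(B_i^\perp+\frac{n_iB_n}{\cosh\rho}\Big)-\sin t\,\tanh\frac\rho2\,[B_n,B_i].
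\end{equation}
Separating $2b_i$ into its $e^{\mp it}$ parts gives \eqref{ppm}. Here we use $\tanh\rho=\sin\chi$, $1/\cosh\rho=\cos\chi$ and $\tanh(\rho/2)=\tan(\chi/2)$.

All later calculations split into a component along $n$ and a component along a unit vector orthogonal to $n$. For the latter we write $B_\perp$, $\nabla_\perp$ and $L=[B_n,B_\perp]$. Since $[B_n,L]=B_\perp$,
\begin{equation}
\begin{aligned}
e^{-aB_n}B_\perp e^{aB_n}&=\cosh a\,B_\perp-\sinh a\,L,&
e^{-aB_n}\nabla_\perp e^{aB_n}&=\sinh a\,B_\perp-(\cosh a-1)L,\\
e^{-aB_n}L\,e^{aB_n}&=\cosh a\,L-\sinh a\,B_\perp,&
(\nabla_\perp e^{aB_n})e^{-aB_n}&=\sinh a\,B_\perp+(\cosh a-1)L .
\end{aligned}
\label{conj}
\end{equation}

Acting on $\Phi_v^+$, the two components of $e^{-it}p^-$ become
\begin{equation}
\begin{aligned}
&-i\Delta\sin\chi-\cos\chi\,B_n-i\cos\chi\,(-\Delta\tan\chi+iB_n)=0,\\
&-B_\perp-i\Big[\frac{i\sin\chi\,B_\perp+(\cos\chi-1)L}{\sin\chi}+\tan\frac\chi2\,L\Big]=0 .
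\end{aligned}
\end{equation}
This proves \eqref{ground}. The solution is fixed by $v$, since the component along $n$ is a first order equation in $\chi$.

On boundary values \eqref{ppm} reduces to
\begin{equation}
p_i^\pm=e^{\mp it}\big\{n_i\partial_t-B_i^\perp\pm i(\nabla_i-\Delta n_i+[B_n,B_i])\big\}.
\end{equation}
We conjugate with $w^\Delta R_n$, using \eqref{conj} at $a=i\pi/2$. The component along $n$ becomes $-iw^{\pm1}(w\partial_w+\Delta\pm\Delta)$, and the orthogonal one becomes $iw^{\pm1}(\pm\nabla_\perp+(1\pm1)L)$. With $\partial/\partial y_i=w^{-1}(n_iw\partial_w+\nabla_i)$, this is \eqref{py}.

\section{Covariance of the ball integral}
\label{appB}

On the function $F(u)=f(iu)$, the operators \eqref{py} give
\begin{equation}
b_i=X_i+\Delta u_i-u_jL_{ji},\qquad X_i=u_i\,u\cdot\partial-\tfrac12(1+u^2)\partial_i .
\end{equation}
The vector field $X_i$ satisfies
\begin{equation}
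{\rm div}\,X_i=d\,u_i,\qquad X_i(1-u^2)=u_i(1-u^2).
\label{X}
\end{equation}
We have $\Lambda=e^{aB_n}$ with $\cosh a=(1+\varrho^2)/(1-\varrho^2)$ and $\sinh a=-2\varrho/(1-\varrho^2)$. By \eqref{conj},
\begin{equation}
(1-u^2)\,\partial_i\Lambda=-2\Lambda(B_i+u_jL_{ji})=-2(B_i-u_jL_{ji})\Lambda .
\label{dL}
\end{equation}
It follows that the component of $X\Lambda$ along $n$ is $B_n\Lambda$. The orthogonal component is $\cosh a\,\Lambda(B_\perp+\varrho L)$, which equals $B_\perp\Lambda-\varrho\Lambda L$. Using also the second form of \eqref{dL}, we get
\begin{equation}
X_i\Lambda=B_i\Lambda-\Lambda\,u_jL_{ji}=\Lambda B_i+u_jL_{ji}\Lambda .
\label{XL}
\end{equation}

For large ${\rm Re}\,\Delta$ we can integrate by parts without boundary terms. By \eqref{X} the terms proportional to $u_i$ cancel, leaving
\begin{equation}
\int\dd^du\,(1-u^2)^{\Delta-d}\Lambda\,b_iF=-\int\dd^du\,(1-u^2)^{\Delta-d}(X_i\Lambda+\Lambda u_jL_{ji})F .
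\end{equation}
With \eqref{XL}, this is the first relation in \eqref{Jprop}. Both of its sides are entire in $\Delta$ for a fixed polynomial $f$, so it holds for all $\Delta$.

\section{Calculation of $\cN$}
\label{appC}

The matrix $Q=\int_{|u|<1}\dd^du\,(1-u^2)^{\Delta-d}\Lambda(u)$ commutes with rotations. It therefore acts on each $S_\lambda$ as a number $Q_\lambda$, and $\cN=Q_\lambda/\Gamma(\nu)$. By analyticity it is enough to work at large ${\rm Re}\,\Delta$.

\subsection{Recursion in $\lambda$}

Let $T_i=\int\dd^du\,(1-u^2)^{\Delta-d}u_i\Lambda$. We integrate $\partial_i[(1-u^2)^{\Delta-d+1}\Lambda]$ over the ball and use the two forms of \eqref{dL}:
\begin{equation}
QB_i=-(\Delta-d+1)T_i-T_jL_{ji},\qquad B_iQ=-(\Delta-d+1)T_i+L_{ji}T_j .
\end{equation}
Let $C_2=-\frac12L_{jk}L_{jk}$, whose eigenvalue on $S_\lambda$ is $\sum_i\lambda_i(\lambda_i+d-2i)$. Since $T_i$ is a vector operator, $[L_{ji},T_j]=(1-d)T_i$ and $\{L_{ji},T_j\}=-[C_2,T_i]$. Hence
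\begin{equation}
QB_i=-\Big(\Delta-\frac{d-1}2\Big)T_i+\frac12[C_2,T_i],\qquad
B_iQ=-\Big(\Delta-\frac{d-1}2\Big)T_i-\frac12[C_2,T_i].
\end{equation}

A vector operator connects $\lambda$ only to itself and to weights that differ from it by one unit in one entry. Suppose that $\lambda'$ is obtained by raising $\lambda_i$ by one, and that some $B_j$ connects $S_\lambda$ to $S_{\lambda'}$. The difference of the Casimir eigenvalues is $2\lambda_i+d+1-2i$. Eliminating the matrix element of $T_j$ gives
\begin{equation}
(\Delta+\lambda_i-i+1)\,Q_{\lambda'}=(\Delta-d+i-\lambda_i)\,Q_\lambda .
\label{rec}
\end{equation}
The product \eqref{N} obeys this recursion, including the steps with negative $\lambda_r$ for even $d$. Since $S$ is irreducible, such steps link all the $\lambda$ in $S$. It remains to check \eqref{N} for one of them.

\subsection{The highest weight}

We take $\lambda=(\tau_1,\dots,\tau_r)$. The space $S_\lambda$ then contains the normalized highest weight vector $v$ of $S$. In the vector representation, the corresponding flag is spanned by $(e_{2j-1}+ie_{2j})/\sqrt2$ for $j\le r$, followed by $(e_0+e_d)/\sqrt2$ if $d$ is odd. Let $M_j$ be the leading principal minors of $\Lambda$ in this basis, with $M_0=1$. The Gauss decomposition gives
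\begin{equation}
\langle v,\Lambda v\rangle=\prod_{j=1}^{\lfloor(d+1)/2\rfloor}(M_j/M_{j-1})^{\tau_j}
\end{equation}
near $u=0$, and hence throughout the ball by analyticity.

In the vector representation, $\Lambda-1$ has rank two, with eigenvalues $e^{\pm a}-1$ on $(e_0\pm n)/\sqrt2$. Put $u_{>2j}^2=\sum_{i>2j}u_i^2$. Then
\begin{equation}
M_j=1+(\cosh a-1)\,\frac12\sum_{i\le2j}n_i^2=\frac{1-u_{>2j}^2}{1-u^2}\qquad(j\le r),
\end{equation}
and for odd $d$
\begin{equation}
M_{r+1}=\prod_\pm\Big[1+(e^{\pm a}-1)\frac{1\pm n_d}2\Big]=\frac{(1-u_d)^2}{1-u^2}.
\end{equation}
Thus
\begin{equation}
Q_\lambda=\int_{|u|<1}\dd^du\,(1-u^2)^{\Delta-d-\tau_1}\prod_{j=1}^r(1-u_{>2j}^2)^{\tau_j-\tau_{j+1}}\times(1-u_d)^{2\tau_{r+1}},
\end{equation}
where the last factor is omitted for even $d$.

We integrate over the coordinate planes in turn, using $\int_{|x|^2<b}\dd^2x\,(b-|x|^2)^{c-1}=\pi b^c/c$. For odd $d$ a beta integral over $u_d$ remains. The result is
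\begin{equation}
Q_\lambda=\prod_{i=1}^r\frac\pi{\Delta-d+i-\tau_i}\times
\begin{cases}1,&d\text{ even},\\[1mm]
\dfrac{2^{2\Delta-d}\,\Gamma(\Delta-r+\tau_{r+1})\Gamma(\Delta-r-\tau_{r+1})}{\Gamma(2\Delta-d+1)},&d\text{ odd}.\end{cases}
\label{top}
\end{equation}

For this $\lambda$, the second double product in \eqref{N} telescopes to
\begin{equation}
\frac{\Gamma(\Delta-d+r+1-|\tau_{r+1}|)}{\Gamma(\nu)\prod_{i=1}^r(\Delta-d+i-\tau_i)} .
\end{equation}
The first one equals $1$ for even $d$, and $\Gamma(\Delta-r+|\tau_{r+1}|)/\Gamma(\Delta-r+\epsilon)$ for odd $d$. For even $d$, agreement with \eqref{top} is immediate. For odd $d$ it follows from
\begin{equation}
\Gamma(\Delta-r)\,\Gamma(\Delta-r+\tfrac12)=2^{d-2\Delta}\sqrt\pi\,\Gamma(2\Delta-d+1).
\end{equation}
This proves \eqref{N}.

\subsection{Absence of zeros}

In the range \eqref{range} we have $\Delta-d/2+1-\epsilon>0$. The gamma factor in \eqref{N} is therefore positive, and so are the factors with $i\le r$ in the first product. Factors with $i=r+1$ occur only for odd $d$ and $|\lambda_1|\ge1$. In that case $\Delta\ge r+1$, so they are positive too.

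A factor in the second product requires $|\lambda_i|>|\tau_{i+1}|$, which implies $i\ge h$ and $|\lambda_1|\ge1$. Such a factor is at least $\Delta-\Delta_0$, with equality only for $i=h$ and $j=|\lambda_1|-1$. This last factor is absent when $|\tau_{h+1}|=|\lambda_1|$. Hence $\cN>0$.

\section{Modes with polynomial dependence on the frequency}
\label{appD}

We construct the family \eqref{family}, assuming that $\Delta+\tau_1$ is an integer. Consider
\begin{equation}
G(t,n)=(2\cos t)^{-\Delta-\tau_1}\,R_nP_\lambda R_n^{-1}\,W(-t,n).
\end{equation}
This matrix is meromorphic in $t$, with poles only at $t\in\pi/2+\pi\mathbb Z$. By \eqref{WV},
\begin{equation}
G=w^\Delta R_n\,g(wn),\qquad g(y)=(1+y^2)^{-\Delta-\tau_1}P_\lambda V(iy)=\sum_{\ell\ge0}g_\ell(y),
\label{G}
\end{equation}
where $g_\ell$ is homogeneous of degree $\ell$. The series converges for ${\rm Im}\,t<0$.

We claim that $g_\ell\,x\in\cP$ for every $x\in S$. For $\Delta>\Delta_0$ this is fact (ii). The following argument also covers $\Delta=\Delta_0$. Normalize the inner product of fact (i) so that on constants it agrees with that of $S_\lambda$. Define $\hat g_\ell\,x$, an element of $\cP$ at level $\ell$, by
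\begin{equation}
\langle\hat g_\ell\,x,f\rangle=\langle x,J[f]\rangle/\cN\qquad\text{for all }f\in\cP\text{ of level }\ell .
\end{equation}
Different levels are orthogonal, $b_i$ is anti-Hermitian and $B_i$ is Hermitian. By \eqref{Jprop}, the formal series $\hat g=\sum_\ell\hat g_\ell$ therefore satisfies
\begin{equation}
b_i\,\hat g=\hat g\,B_i,\qquad\hat g(0)=P_\lambda .
\end{equation}
This system has at most one solution, because $b_i$ is $-\frac i2\,\partial/\partial y_i$ plus an operator that raises the degree. By \eqref{X} and the last form in \eqref{XL}, it is solved by $(1-u^2)^{-\Delta}P_\lambda\Lambda(u)=g(-y)$, where $y=iu$. Thus $g_\ell=(-1)^\ell\hat g_\ell$, which proves the claim.

For ${\rm Im}\,t<0$, then, $Gx$ is a sum of boundary values of positive frequency modes, with frequencies $\Delta+\ell$. The matrix $G$ is invariant under \eqref{flip}, since $R_n^{-1}P_{\bar\lambda}R_n=R_nP_\lambda R_n^{-1}$. For ${\rm Im}\,t>0$, $Gx$ is therefore a sum of boundary values of negative frequency modes, with frequencies $-\Delta-\ell$.

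For $\omega=\Delta+2m$ the function $e^{i\omega t}G$ is $2\pi$-periodic. Define
\begin{equation}
G_m(n)=\frac1{2\pi}\Big(\int_{-\pi-i}^{\pi-i}-\int_{-\pi+i}^{\pi+i}\Big)\dd t\;e^{i\omega t}G(t,n)
=i\sum_\pm\mathop{\rm Res}_{t=\pm\pi/2}e^{i\omega t}G(t,n).
\end{equation}
The residues show that $G_m$ is $(-1)^m$ times a polynomial in $m$, with coefficients smooth in $n$. Hence $O_m=e^{-i\omega t}G_m(n)v$, with $0\ne v\in S_\lambda$, has the form \eqref{family}.

For $\omega\le-\Delta$ only the upper contour contributes. It selects one term of the negative frequency expansion, because $2\Delta$ is an integer. For $m=0$ only the lower contour contributes, and \eqref{G} gives $O_0=w^\Delta R_nv$, the boundary value of $\Phi_v^+$. These are the properties used in section \ref{sec:nogo}.

\end{document}
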